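\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\allowdisplaybreaks

\begin{document}

\title[Two weight commutators for the Neumann Laplacian]
{The two weight commutator theorem for the Neumann Laplacian:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 42B35}

\begin{abstract}
We give a short proof of the theorem of Duong, Holmes, Li, Wick and Yang on two weight
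commutators of the Neumann Riesz transforms, for all exponents and all weights that they
consider. It needs no Hardy spaces, atoms or wavelets, no sparse domination of operators,
and no earlier commutator theorem. The statement requires a correction. With the Carleson
measure norm of the original formulation, the upper bound is false in every dimension
$n\ge2$, even for a Schwartz symbol. It is true for all weights if one adds a gradient term
to this norm or, equivalently, uses weighted mean oscillation on the half spaces. We also
find exactly the weights for which the gradient term can be omitted.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

A BMO function can be recognized by its mean oscillation, by a Carleson measure \cite{FS},
or by its commutators with the Riesz transforms \cite{CRW}. This paper compares the three
descriptions in the presence of two Muckenhoupt weights and a Neumann boundary condition.

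\subsection{Background and Main Results}

Let $1<p<\infty$, $\mu,\lambda\in A^p(\R^n)$ and $\nu=\mu^{1/p}\lambda^{-1/p}$.
Bloom \cite{B} for $n=1$, and Holmes, Lacey and Wick \cite{HLW} for all $n$, showed that
the commutators of $b$ with the Riesz transforms map $L^p_\mu$ to $L^p_\lambda$ exactly when
$b$ lies in the space $\BMO_\nu$ of Muckenhoupt and Wheeden \cite{MW}. Following the
unweighted work of Li and Wick \cite{LW}, Duong, Holmes, Li, Wick and Yang \cite{DHLWY}
considered this problem for $R_{L,i}=\partial_iL^{-1/2}$, where
\[
(L,\Omega)=(\Delta_{N_+},\R^n_+)\qquad\text{or}\qquad
(L,\Omega)=(\Delta_N,\R^n_+\cup\R^n_-).
\]
Here $\Delta_{N_\pm}$ is the Neumann Laplacian on $\R^n_\pm=\{\pm x_n>0\}$, and
$\Delta_N=\Delta_{N_+}\oplus\Delta_{N_-}$.

Let $A^p(\Omega)$ be the class of weights satisfying the $A^p$ condition on cubes
$Q\subset\Omega$. In the second case this is the class $A^p_{\Delta_N}(\R^n)$ of
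\cite{DHLWY}, which contains non-doubling weights. Call $b$ \emph{tempered} if
$\int_\Omega|b|(1+|x|)^{-k}dx<\infty$ for some $k$; all members of the BMO spaces of
\cite{DHLWY} are tempered. For such $b$ put
\begin{equation}\label{e:def}
\|b\|_{\BMO_{L,\nu}}=\sup_{P}\bigg(\frac1{\nu(P)}
\sum_{\substack{Q\text{ dyadic}\\ Q\subset P}}\iint_{\widehat Q}
\big|t^2Le^{-t^2L}b(y)\big|^2\frac{t^n}{\nu(Q)}\frac{dy\,dt}t\bigg)^{1/2},
\end{equation}
where $P$ runs over the cubes in $\overline\Omega$ and
$\widehat Q=Q\times(\ell(Q)/2,\ell(Q)]$.\footnote{The full boxes $Q\times(0,\ell(Q)]$ give
an equivalent norm, since the $\nu$-measures of the dyadic ancestors of a cube grow
geometrically. All our references to \cite{DHLWY} concern its arXiv version.}
The main result of \cite{DHLWY}, Theorems 1.1 and 1.2 there, asserts that for
$\mu,\lambda\in A^p(\Omega)$ and each $i$,
\begin{equation}\label{e:claim}
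c\|b\|_{\BMO_{L,\nu}}\le\big\|[b,R_{L,i}]:L^p_\mu(\Omega)\to L^p_\lambda(\Omega)\big\|
\le C\|b\|_{\BMO_{L,\nu}}.
\end{equation}
Most of that paper is spent on identifying \eqref{e:def} with
\[
\|b\|_{\BMO_\nu(\Omega)}=\sup_{Q\subset\Omega}\frac1{\nu(Q)}\int_Q|b-\av bQ|\,dx,
\qquad \av bQ=\frac1{|Q|}\int_Qb\,dx,
\]
and the commutator is then estimated in terms of the latter norm. We compare the two norms
directly, and find that they differ by the Bloch type seminorm
\[
\|b\|_{\cB_{L,\nu}}=\sup_{Q\subset\Omega\text{ dyadic}}\ \sup_{(y,t)\in\widehat Q}
\frac{t|\nabla e^{-t^2L}b(y)|}{\av\nu Q}.
\]
For the full range of exponents and weights, the commutator theorem reads as follows.

\begin{theorem}\label{t:main}
Let $1<p<\infty$, $\mu,\lambda\in A^p(\Omega)$ and $\nu=\mu^{1/p}\lambda^{-1/p}$.
For every tempered $b$ and each $i=1,\dots,n$,
\[
\big\|[b,R_{L,i}]:L^p_\mu(\Omega)\to L^p_\lambda(\Omega)\big\|
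\approx\|b\|_{\BMO_\nu(\Omega)}
\approx\|b\|_{\BMO_{L,\nu}}+\|b\|_{\cB_{L,\nu}}.
\]
The constants depend only on $n$, $p$ and the $A^p$ constants of $\mu$ and $\lambda$.
\end{theorem}

In particular the lower bound in \eqref{e:claim} always holds. Nothing is lost by assuming
$b$ tempered: the proof of the first equivalence uses only integrability on bounded sets,
and every $b\in\BMO_\nu(\Omega)$ is tempered, by \eqref{e:growth} below.

The upper bound in \eqref{e:claim} depends on the condition
\begin{equation}\label{e:B}
\sum_{j\ge0}2^{-j}\av\nu{Q^{(j)}}\le A\av\nu Q
\qquad\text{for all dyadic }Q\subset\Omega,
\end{equation}
where $Q^{(j)}$ is the $j$-th dyadic ancestor of $Q$. It also needs a normalization of $b$,
since \eqref{e:def} vanishes on harmonic polynomials that are even in $x_n$.

\begin{theorem}\label{t:B}
In the setting of Theorem \ref{t:main}, assume \eqref{e:B}. Then \eqref{e:claim} holds, with
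$C$ depending also on $A$, whenever
\begin{equation}\label{e:norm}
\int_\Omega|b(x)|(1+|x|)^{-n-1}dx<\infty.
\end{equation}
For any other tempered $b$ it holds after subtracting from $b$, on each half space, a
suitable harmonic polynomial that is even in $x_n$.

Every $\nu\in A^{1+1/n}(\Omega)$ satisfies \eqref{e:B}. If $n=1$, then \eqref{e:claim} holds
for all $\mu,\lambda\in A^p(\Omega)$ and all tempered $b$.
\end{theorem}

We therefore do not prove \eqref{e:claim} exactly as printed in \cite{DHLWY} when $n\ge2$.
The next theorem shows that it is false there, and that Theorem \ref{t:B} covers all the
weights for which it is true.

\begin{theorem}\label{t:false}
Let $n\ge2$, $1<p<\infty$ and $1\le i\le n$.
\begin{enumerate}
\item[(i)] Let $\nu=\min(1,|x|)^{3/2}$, $\mu=\nu^{p-1}$, $\lambda=\nu^{-1}$ and
$b=x_1e^{-|x|^2}$. Then $\mu,\lambda\in A^p(\Omega)$, $\nu=\mu^{1/p}\lambda^{-1/p}$ and
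$\|b\|_{\BMO_{L,\nu}}<\infty$, but $[b,R_{L,i}]$ is not bounded from $L^p_\mu(\Omega)$ to
$L^p_\lambda(\Omega)$.
\item[(ii)] If $\mu,\lambda\in A^p(\Omega)$ and the upper bound in \eqref{e:claim} holds for
all $b\in L^2(\Omega)$, then $\nu=\mu^{1/p}\lambda^{-1/p}$ satisfies \eqref{e:B}.
\end{enumerate}
\end{theorem}

The example also contradicts the identification of norms in \cite[Theorem 5.5]{DHLWY}. That
result relies on \cite[Proposition 4.10]{DHLWY}, whose proof expands $(f-\av fQ)\one_Q$ in
the wavelets indexed by the subcubes of $Q$. Such an expansion is valid for Haar functions,
but not for smooth wavelets.

\subsection{Structure and Main Methods}

Let $M$ be the Hardy--Littlewood maximal operator. The proof of Theorem \ref{t:main} is built
on the inequality
\begin{equation}\label{e:keyintro}
\int_Q|b-\av bQ|\,|u|\,dx\ls\|b\|_{\BMO_\nu}\int_Q\nu\,Mu\,dx,
\end{equation}
which is used twice.

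First, it bounds a sharp maximal function of the classical commutator $[b,R_i]f$ pointwise
by $M(\nu Mf)+M(\nu MR_if)$. Multiplication by $\nu$ is an isometry from $L^p_\mu$ to
$L^p_\lambda$, so the upper bound follows from one weight estimates. In \cite{DHLWY} this
step is quoted from \cite{HLW}, which uses the dyadic representation theorem and
paraproducts. The now standard proof \cite{LOR1,DGKLWY} uses sparse domination of the
commutator. It needs a grand maximal truncation, several dyadic systems, an enlargement of
the sparse families and weighted bounds for sparse operators. We need none of these.

Second, \eqref{e:keyintro} contains the weighted John--Nirenberg inequality. This and one
localized square function estimate give the second equivalence in Theorem \ref{t:main}.
They replace the chain of wavelet, atomic and semigroup Hardy spaces and their duals in
\cite[Sections 4 and 5]{DHLWY}.

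Finally, the lower bound is obtained on the half space itself by testing on two indicator
functions. No Fourier expansion or odd extension is involved.

The ingredients have the following sources. The first equivalence in Theorem \ref{t:main} is
not new as a statement: it appears in \cite[Section 7]{DHLWY} and can also be deduced from
\cite{DGKLWY}. The stopping time behind \eqref{e:keyintro} is that of
\cite[Lemma 5.1]{LOR1}, and versions of \eqref{e:keyintro} with a sparse operator in place of
$M$ occur in \cite{LOR1} and \cite[Section 4.1]{DHLWY}. The sharp function method for
commutators is due to Str\"omberg (see \cite{J}) and was used by Bloom \cite{B}; we take it
with an exponent below one, as in P\'erez \cite{P}. The lower bound is the median method of
\cite{LOR2,H}, applied to translated cubes as in \cite[Theorem 3.5]{DHLWY}. See \cite{CY} for
another direct proof of the unweighted Neumann lower bound. The Carleson estimates follow the
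pattern of \cite{FS}. Earlier weighted Carleson characterizations are in \cite{HSV,HYY}, and
the role of the index $1+1/n$ is known from \cite{G,HYY}. Condition \eqref{e:B} is a dyadic
form of the condition used in \cite{MW} for the Hilbert transform of functions dominated by a
weight, and we prove its necessity with test functions of that kind.

Section \ref{s:pre} lists the classical facts that we quote and carries out the reflection.
Section \ref{s:JN} proves \eqref{e:keyintro}, and Section \ref{s:heat} compares the norms.
Theorem \ref{t:main} is proved in Section \ref{s:main}. The last two sections, on Theorems
\ref{t:B} and \ref{t:false}, are not needed for it.

\section{Preliminaries}\label{s:pre}

Cubes have sides parallel to the axes, dyadic cubes are the standard half-open ones, and
boundaries are ignored in the inclusion $Q\subset\Omega$. We write
$\tilde x=(x',-x_n)$, $\phi_t=t^{-n}\phi(\cdot/t)$ for a kernel $\phi$, and
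\[
\Delta=-\sum_j\partial_j^2,\qquad R_i=\partial_i\Delta^{-1/2},\qquad
H_t=e^{-t^2\Delta},\qquad \Psi_t=t^2\Delta e^{-t^2\Delta}.
\]
The norm of a commutator $[b,R]f=bRf-R(bf)$ is computed on bounded $f$ with bounded support.
For these $bf\in L^1$, so both terms are defined almost everywhere.

\subsection{Muckenhoupt Weights}

Recall that $[w]_{A^q}=\sup_Q\av wQ\av{w^{1-q'}}Q^{q-1}$, and let
$M^\#u(x)=\sup_{Q\ni x}\inf_c\av{|u-c|}Q$. We quote three classical one weight results, for
$1<q<\infty$ and $w\in A^q(\R^n)$.
\begin{enumerate}
\item[(F1)] $M$ and $R_i$ are bounded on $L^q_w$. Also $R_i$ is of weak type $(1,1)$, whence
Kolmogorov's inequality $\av{|R_ig|^{1/2}}Q^2\ls|Q|^{-1}\|g\|_{L^1}$.
\item[(F2)] $\|u\|_{L^q_w}\ls\|M^\#u\|_{L^q_w}$ for all $u\in L^q_w$.
\item[(F3)] If $q=2$ and $\psi$ is a Schwartz function with $\int\psi=0$, then the area
function of $\psi$ is bounded on $L^2_w$; that is,
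\[
\int_0^\infty\!\!\int_{\R^n}|\psi_t*f(y)|^2\,w(B(y,t))\frac{dy\,dt}{t^{n+1}}
\ls\|f\|_{L^2_w}^2.
\]
\end{enumerate}
See \cite[Chapters 5 and 7]{Du} for (F1) and (F2), and \cite[Theorem 1.1]{Le} for (F3).

H\"older's inequality gives the doubling property
\begin{equation}\label{e:doub}
w(Q)\le[w]_{A^q}(|Q|/|E|)^q\,w(E),\qquad E\subset Q.
\end{equation}
For $\mu,\lambda\in A^p(\R^n)$ and $\nu=\mu^{1/p}\lambda^{-1/p}$ it also gives
\[
\av\nu Q\le\av\mu Q^{1/p}\av{\lambda^{1-p'}}Q^{1/p'},\qquad
\av{\nu^{-1}}Q\le\av\lambda Q^{1/p}\av{\mu^{1-p'}}Q^{1/p'}.
\]
The product of the left sides is at least $1$, and that of the right sides is at most
$([\mu]_{A^p}[\lambda]_{A^p})^{1/p}$. Hence
\begin{equation}\label{e:nu}
\nu\in A^2(\R^n),\qquad \mu(Q)^{1/p}\big(\lambda^{1-p'}(Q)\big)^{1/p'}\ls\nu(Q).
\end{equation}

\subsection{The Neumann Laplacian and Its Riesz Kernels}\label{s:refl}

Since $\Delta_N$ is a direct sum, the norm of $[b,R_{\Delta_N,i}]$ is the larger of the
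corresponding norms on the two half spaces. The same is true of the other three quantities
in Theorem \ref{t:main}. For \eqref{e:def}, note that grouping the cubes $Q$ under the maximal
dyadic cubes in $P$ reduces the supremum to dyadic $P$, and these do not cross $\{x_n=0\}$.
The half spaces are exchanged by $x\mapsto\tilde x$. \emph{So it suffices to prove all three
theorems for $L=\Delta_{N_+}$.}

We extend all functions and weights evenly from $\R^n_+$ to $\R^n$, keeping their names. By
the method of images, $e^{-t^2L}f=H_tf$ and $R_{L,i}f=R_if$ on $\R^n_+$. Thus $R_{L,i}$ has
the kernel
\begin{equation}\label{e:ker}
K_i(x,y)=-c_n\bigg(\frac{x_i-y_i}{|x-y|^{n+1}}+\frac{x_i-\tilde y_i}{|x-\tilde y|^{n+1}}\bigg),
\qquad x,y\in\R^n_+,\quad c_n>0.
\end{equation}

Given a cube $Q\subset\R^n$, define $Q^*\subset\R^n_+$ to be $Q$ or its reflection if $Q$ does
not cross $\{x_n=0\}$, and otherwise the vertical translate of $Q$ resting on that
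hyperplane. Then $\int_Qg\le2\int_{Q^*}g$ for even $g\ge0$. It follows that a weight is in
$A^p(\R^n_+)$ exactly when its extension is in $A^p(\R^n)$. Moreover $\nu(Q^*)\ls\nu(Q)$ by
\eqref{e:doub}, so the choice $g=|b-\av b{Q^*}|$ gives
\begin{equation}\label{e:refl}
\|b\|_{\BMO_\nu(\R^n_+)}\approx\|b\|_*:=\sup_{Q\subset\R^n}\frac1{\nu(Q)}\int_Q|b-\av bQ|\,dx.
\end{equation}

\section{The John--Nirenberg inequality for weighted BMO}\label{s:JN}

In this section and the next, $\nu$ is any weight in $A^2(\R^n)$.

\begin{lemma}\label{l:key}
For every cube $Q$ and every locally integrable $u$,
\begin{equation}\label{e:key}
\int_Q|b-\av bQ|\,|u|\,dx\ls\|b\|_*\int_Q\nu\,Mu\,dx.
\end{equation}
Consequently,
\begin{equation}\label{e:JN}
\|(b-\av bQ)\one_Q\|_{L^2_{\nu^{-1}}}\ls\|b\|_*\,\nu(Q)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|b\|_*=1$. The \emph{children} of a cube $S$ are the maximal cubes $S'$, obtained from
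$S$ by repeated bisection, such that $\av{|b-\av bS|}{S'}>2\av\nu S$. They cover at most half
of $S$; call the rest $E_S$. Maximality gives $|\av b{S'}-\av bS|\le2^{n+1}\av\nu S$, and
$|b-\av bS|\le2\av\nu S$ a.e.\ on $E_S$. Therefore
\[
|b-\av bS|\one_S\le2^{n+1}\av\nu S\one_S+\sum_{S'}|b-\av b{S'}|\one_{S'}\quad\text{a.e.}
\]
Iterate this, starting from $Q$. The $k$-th generation has measure at most $2^{-k}|Q|$, so
$|b-\av bQ|\le2^{n+1}\sum_S\av\nu S\one_S$ a.e.\ on $Q$, where $S$ runs over $Q$ and its
descendants. The sets $E_S$ are disjoint, and $\nu(S)\ls\nu(E_S)$ by \eqref{e:doub}. Hence
\[
\int_Q|b-\av bQ|\,|u|\ls\sum_S\nu(S)\av{|u|}S\ls\sum_S\int_{E_S}\nu\,Mu\le\int_Q\nu\,Mu.
\]
By Cauchy--Schwarz and (F1), the last integral is $\ls\nu(Q)^{1/2}\|u\|_{L^2_\nu}$. Taking
the supremum over $\|u\|_{L^2_\nu}\le1$ gives \eqref{e:JN}.
\end{proof}

\section{Characterization of weighted BMO via the heat semigroup}\label{s:heat}

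For a weight $w$ let $w(y,t)=\av wQ$, where $Q$ is the dyadic cube with
$(y,t)\in\widehat Q$. For a dyadic cube $P$ put
\[
\|F\|_{P,w}^2=\int_0^{\ell(P)}\!\!\int_P|F(y,t)|^2\,w(y,t)\frac{dy\,dt}t.
\]
Note that $\int_Pw(y,t)\,dy=w(P)$ for $t\le\ell(P)$. Since $\av\nu Q\av{\nu^{-1}}Q\ge1$,
\begin{equation}\label{e:CS}
\int_0^{\ell(P)}\!\!\int_P|FG|\frac{dy\,dt}t\le\|F\|_{P,\nu^{-1}}\|G\|_{P,\nu}.
\end{equation}
For tempered $b$ on $\R^n$ define
\[
\cC(b)=\sup_{P\text{ dyadic}}\frac{\|\Psi_tb\|_{P,\nu^{-1}}}{\nu(P)^{1/2}},\qquad
\cB(b)=\sup_{y,t}\frac{t|\nabla H_tb(y)|}{\nu(y,t)}.
\]
We have $t^n/\nu(Q)\approx\av{\nu^{-1}}Q$ on $\widehat Q$, and reflection permutes the dyadic
cubes. So for even $b$ and $\nu$,
\begin{equation}\label{e:CB}
\|b\|_{\BMO_{L,\nu}}\approx\cC(b),\qquad\|b\|_{\cB_{L,\nu}}=\cB(b).
\end{equation}

In what follows $P$ is a dyadic cube of side $\ell$, the letter $P'$ runs over all dyadic
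cubes of the same side, and $d=1+\operatorname{dist}(P,P')/\ell$. Thus
$\sum_{P'}d^{-2n}\ls1$. Since $P$ and $P'$ lie in a cube of side $2d\ell$, \eqref{e:doub}
gives
\begin{equation}\label{e:d}
d^{-2n}w(P)\ls w(P')\ls d^{2n}w(P),\qquad w\in A^2(\R^n).
\end{equation}
If $\phi$ is a Schwartz function, its decay gives
\begin{equation}\label{e:tail}
|\phi_t*f(x)|\ls\sum_{P'}d^{-5n}\av{|f|}{P'},\qquad x\in3P,\quad \ell/4\le t\le\ell.
\end{equation}
The following localized form of (F3) serves for both directions of the comparison.

\begin{lemma}\label{l:loc}
Let $w\in A^2(\R^n)$, and let $\psi$ be a Schwartz function with $\int\psi=0$. If $f$
vanishes outside $P'$, then $\|\psi_t*f\|_{P,w}\ls d^{-5n}\|f\|_{L^2_w}$.
\end{lemma}

\begin{proof}
By \eqref{e:doub}, $w(y,t)\ls t^{-n}w(B(y,t))$, so (F3) settles the case $d=1$. Otherwise
$\operatorname{dist}(P,P')\ge d\ell/2$, and the bound $|\psi(z)|\ls|z|^{-6n}$ yields
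$|\psi_t*f|\ls(t/\ell)^{5n}d^{-6n}\av{|f|}{P'}$ on $P$. Hence
\[
\|\psi_t*f\|_{P,w}^2\ls d^{-12n}\av{|f|}{P'}^2w(P)\ls d^{-10n}\av{|f|}{P'}^2w(P')
\ls d^{-10n}\|f\|_{L^2_w}^2,
\]
by \eqref{e:d}, Cauchy--Schwarz and the $A^2$ condition.
\end{proof}

\begin{prop}\label{p:heat}
For every tempered $b$ we have $\|b\|_*\approx\cC(b)+\cB(b)$.
\end{prop}

\begin{proof}
Suppose that $\|b\|_*<\infty$. Fix $P$ and put $f=b-\av bP$. If $S$ is a cube of side
$2d\ell$ containing $P$ and $P'$, then
\begin{equation}\label{e:growth}
\av{|f|}{P'}\le\frac2{|P|}\int_S|b-\av bS|\ls d^{2n}\av\nu P\|b\|_*.
\end{equation}
As $\nabla H_tb=\nabla H_tf$, \eqref{e:tail} gives $\cB(b)\ls\|b\|_*$. Next write
$f=(b-\av b{P'})+\av f{P'}$. By \eqref{e:JN}, \eqref{e:growth}, \eqref{e:d} and the $A^2$
condition,
\[
\|f\one_{P'}\|_{L^2_{\nu^{-1}}}\ls\|b\|_*\nu(P')^{1/2}+\av{|f|}{P'}\big(\nu^{-1}(P')\big)^{1/2}
\ls d^{3n}\|b\|_*\nu(P)^{1/2}.
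\]
Apply Lemma \ref{l:loc} to each $f\one_{P'}$ and sum. For every Schwartz $\psi$ with
$\int\psi=0$ we obtain
\begin{equation}\label{e:psi}
\|\psi_t*b\|_{P,\nu^{-1}}=\|\psi_t*f\|_{P,\nu^{-1}}\ls\|b\|_*\nu(P)^{1/2}.
\end{equation}
In particular $\cC(b)\ls\|b\|_*$.

For the converse let $\Phi_t=(H_t+2\Psi_t)H_t=(1+2t^2\Delta)e^{-2t^2\Delta}$. Then
$t\partial_t\Phi_t=-8\Psi_t^2$, and $\Phi_tb\to b$ in $L^1_{\rm loc}$ as $t\to0$. If
$|g|\le\one_P$, then \eqref{e:CS} and Lemma \ref{l:loc}, with $P$ and $P'$ interchanged, give
\begin{align*}
\Big|\int(b-\Phi_\ell b)g\,dx\Big|
&\le8\int_0^\ell\!\!\int_{\R^n}|\Psi_tb|\,|\Psi_tg|\frac{dy\,dt}t
\le8\sum_{P'}\|\Psi_tb\|_{P',\nu^{-1}}\|\Psi_tg\|_{P',\nu}\\
&\ls\cC(b)\sum_{P'}\nu(P')^{1/2}d^{-5n}\nu(P)^{1/2}\ls\cC(b)\nu(P).
\end{align*}
Thus $\int_P|b-\Phi_\ell b|\ls\cC(b)\nu(P)$ for every dyadic $P$ of side $\ell$. On the other
hand, $\nabla\Phi_\ell b=(H_\ell+2\Psi_\ell)\nabla H_\ell b$, so \eqref{e:tail} and
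\eqref{e:d} give $\ell|\nabla\Phi_\ell b|\ls\cB(b)\av\nu P$ on $3P$. Any cube $Q$ lies in
$3P$ for some dyadic $P$ with $\ell(Q)\le\ell<2\ell(Q)$. Therefore
\[
\int_Q|b-\av bQ|\ls\int_{3P}|b-\Phi_\ell b|+|Q|\,\ell\sup_{3P}|\nabla\Phi_\ell b|
\ls\big(\cC(b)+\cB(b)\big)\nu(Q).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

The second equivalence follows from Proposition \ref{p:heat}, \eqref{e:refl} and
\eqref{e:CB}. It remains to compare the commutator with the mean oscillation.

\begin{proof}[\bf Proof of the upper bound]
By Section \ref{s:refl} it suffices to show that
\begin{equation}\label{e:up}
\|[b,R_i]f\|_{L^p_\lambda(\R^n)}\ls\|b\|_*\|f\|_{L^p_\mu(\R^n)}
\end{equation}
for bounded $f$ with bounded support. We may take $b$ real and $\|b\|_*=1$. Put $F=[b,R_i]f$.

Fix $x$ and a cube $Q\ni x$, and let $\beta=b-\av bQ$. We have
$|\av b{2^{j-1}Q}-\av b{2^jQ}|\le2^n\av\nu{2^jQ}$, and $\av{|u|}{2^kQ}\le Mu$ on $2^jQ$ when
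$j\le k$. So \eqref{e:key} gives, for $k\ge0$ and locally integrable $u$,
\begin{equation}\label{e:k}
\begin{split}
\av{|\beta u|}{2^kQ}
&\le\av{|b-\av b{2^kQ}|\,|u|}{2^kQ}+2^n\sum_{j=1}^k\av\nu{2^jQ}\av{|u|}{2^kQ}\\
&\ls\sum_{j=0}^k\av{\nu Mu}{2^jQ}\le(k+1)M(\nu Mu)(x).
\end{split}
\end{equation}
Now write
\[
F=\beta R_if-R_i(\beta f\one_{2Q})-R_i(\beta f\one_{\R^n\setminus2Q}),
\]
and let $c=-R_i(\beta f\one_{\R^n\setminus2Q})(x)$. Use Cauchy--Schwarz for the first term and
Kolmogorov's inequality for the second. For the third, note that when $y\notin2Q$ the Riesz
kernel with pole $y$ varies over $Q$ by $O(\ell(Q)|x-y|^{-n-1})$. This yields
\[
\av{|F-c|^{1/2}}Q^2\ls\av{|\beta R_if|}Q+\sum_{k\ge1}2^{-k}\av{|\beta f|}{2^kQ}.
\]
Since $\big||F|^{1/2}-|c|^{1/2}\big|\le|F-c|^{1/2}$, we conclude from \eqref{e:k} that
\begin{equation}\label{e:sharp}
\big(M^\#|F|^{1/2}\big)^2\ls M(\nu MR_if)+M(\nu Mf).
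\end{equation}

If $b$ is bounded, then $F\in L^p_\lambda$ by (F1), so (F2) applies to $|F|^{1/2}$ with
$q=2p$. By \eqref{e:sharp}, (F1) and the identity $\nu^p\lambda=\mu$,
\[
\|F\|_{L^p_\lambda}\ls\|\nu MR_if\|_{L^p_\lambda}+\|\nu Mf\|_{L^p_\lambda}
=\|MR_if\|_{L^p_\mu}+\|Mf\|_{L^p_\mu}\ls\|f\|_{L^p_\mu}.
\]
In general, the truncations $b_m=\max(-m,\min(b,m))$ satisfy $\|b_m\|_*\le2$, and
$b_mf\to bf$ in $L^1$. By the weak type $(1,1)$, a subsequence of $[b_m,R_i]f$ tends to $F$
a.e. Fatou's lemma gives \eqref{e:up}.
\end{proof}

\begin{proof}[\bf Proof of the lower bound]
Let $\Lambda$ be the norm of $[b,R_{L,i}]$. The kernel \eqref{e:ker} and our test functions
are real, so we may treat the real and imaginary parts of $b$ separately and assume $b$ real.

Given $Q\subset\R^n_+$, let $Q'=Q+2\ell(Q)e_i$, which lies in $5Q\cap\R^n_+$. For $x\in Q'$
and $y\in Q$ we have $x_i-\tilde y_i\ge x_i-y_i\ge\ell(Q)$. The two terms of \eqref{e:ker}
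thus have the same sign, and $-K_i(x,y)\gs|Q|^{-1}$.

Let $m$ be a median of $b$ on $Q'$, and let $E=\{y\in Q:b(y)>m\}$. On at least half of $Q'$
we have $b(x)\le m$, and there
\[
[b,R_{L,i}]\one_E(x)=\int_E(b(x)-b(y))K_i(x,y)\,dy\gs\frac1{|Q|}\int_E(b-m)\,dy.
\]
Integrate in $x$, and use H\"older's inequality, \eqref{e:nu} on $5Q$, and \eqref{e:doub}:
\[
\int_E(b-m)\ls\int_{Q'}\big|[b,R_{L,i}]\one_E\big|
\le\Lambda\,\mu(Q)^{1/p}\big(\lambda^{1-p'}(Q')\big)^{1/p'}\ls\Lambda\,\nu(Q).
\]
The same argument applies to $-b$ and $-m$. Hence
$\int_Q|b-\av bQ|\le2\int_Q|b-m|\ls\Lambda\,\nu(Q)$.
\end{proof}

\section{The gradient term and proof of Theorem \ref{t:B}}

We keep the conventions of Sections \ref{s:refl} and \ref{s:heat}. Only the upper bound needs
proof, so let $\cC(b)<\infty$. By Theorem \ref{t:main} it suffices to find a harmonic
polynomial $h$, even in $x_n$, with $\cB(b-h)\ls\cC(b)$, and to see that $h=0$ if
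\eqref{e:norm} holds or $n=1$.

Let $(x,t)\in\widehat P$. For $t/4<s<t/2$ we have $\Psi_t=(t/s)^2H_{\sqrt{t^2-s^2}}\Psi_s$.
Apply \eqref{e:tail}, average in $s$, and use \eqref{e:CS} with $G=\one_{\{t/4<s<t/2\}}$:
\begin{equation}\label{e:pt}
|\Psi_tb(x)|+t|\nabla\Psi_tb(x)|
\ls\sum_{P'}\frac{d^{-5n}}{|P|}\int_{t/4}^{t/2}\!\!\int_{P'}|\Psi_sb|\frac{dy\,ds}s
\ls\cC(b)\,\nu(x,t).
\end{equation}
Since $t\partial_tH_t=-2\Psi_t$, this and \eqref{e:B} give, for $0<r<T$,
\begin{equation}\label{e:rT}
|\nabla H_rb(x)-\nabla H_Tb(x)|\ls\cC(b)\int_r^\infty\nu(x,t)\frac{dt}{t^2}
\ls\cC(b)\frac{\nu(x,r)}r.
\end{equation}
By \eqref{e:d}, $\nu(x,t)\ls(1+|x|)^{2n}\nu(0,t)$ for $t\ge1$. So the integral in
\eqref{e:rT} tends to $0$ locally uniformly as $r\to\infty$. Consequently $H_Tb-H_Tb(0)$
converges in $C^1_{\rm loc}$, as $T\to\infty$, to a function $h$ that is even in $x_n$, with
$h(0)=0$ and
\begin{equation}\label{e:h}
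r|\nabla H_rb(x)-\nabla h(x)|\ls\cC(b)\,\nu(x,r).
\end{equation}
Taking $r=1$ shows that $h$ has polynomial growth. Also $\nu(0,T)=O(T)$ by \eqref{e:B}, so
\eqref{e:pt} shows that $\Delta H_Tb=T^{-2}\Psi_Tb\to0$ locally uniformly. Thus $h$ is
harmonic, and hence a polynomial. In particular $H_rh=h$, and \eqref{e:h} says that
$\cB(b-h)\ls\cC(b)$.

Under \eqref{e:norm}, dominated convergence gives
\[
|\nabla H_Tb(x)|\ls\int|b(y)|(T+|x-y|)^{-n-1}dy\to0,
\]
so $h=0$. If $n=1$, then $h$ is affine and even, so again $h=0$.

Finally, let $\nu\in A^q$ with $q=1+1/n$; by \eqref{e:nu} this is automatic when $n=1$. Since
$M\one_Q\ge2^{-jn}$ on $Q^{(j)}$, we have
$\sum_j2^{-j(n+1)}\one_{Q^{(j)}}\le2(M\one_Q)^q$. Integrating against $\nu$ and using (F1)
gives \eqref{e:B}. \qed

\section{A counterexample and proof of Theorem \ref{t:false}}

\begin{proof}[\bf Proof of (i)]
Since $3/2<n$, the weight $\lambda=\max(1,|x|^{-3/2})$ is in $A^1(\R^n)$. So $\lambda$ and
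$\mu=\lambda^{1-p}$ are in $A^p(\R^n)$, and $\mu^{1/p}\lambda^{-1/p}=\nu$. These weights and
$b$ are even in $x_n$.

Every cube satisfies $\av\nu Q\gs\min(1,\ell(Q))^{3/2}$. Thus in \eqref{e:def} both
$|P|/\nu(P)$ and $t^n/\nu(Q)$ are $\ls\min(1,t)^{-3/2}$. As $\Delta b$ is bounded and $b$ is
integrable, $\|\Psi_tb\|_\infty\ls\min(t^2,t^{-n})$. Hence
\[
\|b\|_{\BMO_{L,\nu}}^2\ls\int_0^\infty\frac{\min(t^4,t^{-2n})}{\min(1,t)^3}\frac{dt}t<\infty.
\]
On $Q=(0,r)^n$, however, $\av{|b-\av bQ|}Q=r/4+O(r^3)$ while $\av\nu Q\ls r^{3/2}$. Letting
$r\to0$ shows that $\|b\|_{\BMO_\nu(\Omega)}=\infty$. By the lower bound of Section
\ref{s:main}, the commutator is unbounded.
\end{proof}

Subtracting a polynomial $h$ does not repair this example. If $b-h\in\BMO_\nu(\R^n_+)$, then
$h\in\BMO(\R^n_+)$ because $\nu$ and $b$ are bounded, and so $h$ is constant.

\begin{proof}[\bf Proof of (ii)]
Let $g$ be bounded, compactly supported and even in $x_n$, with $0\le g\le\nu$. Then
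$\|g\|_*\le2$. The function $b=R_1^2g\in L^2$ is even in $x_n$, and
$\Psi_tb=t^2\partial_1^2H_tg=\psi_t*g$ for a Schwartz function $\psi$ with $\int\psi=0$. By
\eqref{e:psi}, $\cC(b)\ls1$. The hypothesis and Theorem \ref{t:main} therefore give
\begin{equation}\label{e:test}
\|b\|_*\ls1.
\end{equation}
Differentiating the Newtonian kernel three times, we find that $\partial_1b=k*g$ off the
support of $g$, where
\[
k(z)=c_n'\,\frac{z_1\big(3|z|^2-(n+2)z_1^2\big)}{|z|^{n+4}},\qquad c_n'>0.
\]

Fix a dyadic cube $Q\subset\R^n_+$ of side $\ell$. The cubes
\[
Q_j=2^jQ+2^j\ell\,(4ne_n-2e_1),\qquad j\ge0,
\]
where $2^jQ$ is the concentric dilate, lie in $\R^n_+$ and are disjoint from each other and
from $\overline Q$. Let $x\in Q$, $y\in Q_j$ and $z=x-y$. Then
$2^j\ell\le z_1\le3\cdot2^j\ell$ and $(4n-1)2^j\ell\le|z|\ls2^j\ell$. Hence
$(n+2)z_1^2\le|z|^2$, and $k(z)\gs(2^j\ell)^{-n-1}$. Replacing $y$ by $\tilde y$ preserves
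$z_1$ and does not decrease $|z|$, so $k(x-\tilde y)\ge0$.

Choose $g=\min(\nu,J)$ on $Q_0,\dots,Q_J$ and their reflections, and $g=0$ elsewhere. Then
$\ell\,\partial_1b\gs\sum_{j\le J}2^{-j}\av g{Q_j}$ throughout $Q$. Comparing $b(x)$ with
$b(x+\ell e_1/2)$ and using \eqref{e:test}, we get
\[
\sum_{j\le J}2^{-j}\av g{Q_j}\ls\av{|b-\av bQ|}Q\ls\av\nu Q.
\]
Let $J\to\infty$. Since $\av\nu{Q_j}\approx\av\nu{Q^{(j)}}$ by \eqref{e:doub}, this proves
\eqref{e:B}.
\end{proof}

\end{document}
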